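\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\BBB}{\mathcal B}
\newcommand{\III}{\mathcal I}
\newcommand{\PPP}{\mathcal P}
\newcommand{\OG}{\mathrm O}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\vcd}{\operatorname{vcd}}
\newcommand{\intf}[1]{\langle #1\rangle}

\begin{document}

\title[Anosov subgroups of non-uniform lattices]
{Anosov subgroups of non-uniform lattices in $\OG(2,n)$ \\ and integral sphere packings}
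\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Anosov subgroup of $\OG(2,n)$ has virtual cohomological dimension at most $n$,
and the holonomy groups of quasi-Fuchsian anti-de Sitter spacetimes attain this bound.
For every odd $n\ge 3$, we determine the lattices of $\OG(2,n)$
that contain an Anosov subgroup of dimension $n$.
They are the uniform lattices if $n\ge 5$,
and all lattices except those coming from $\Sp_4(\Z)$ if $n=3$.
We also show that no quasi-Fuchsian anti-de Sitter spacetime of dimension at least $6$ has integral holonomy.
\par
A similar obstruction exists in hyperbolic space.
We prove that an integral Kleinian sphere packing of dimension at least $3$
never comes from a uniform lattice.
This was proved by Kapovich and Kontorovich for superintegral packings.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $G$ be a real simple Lie group, and let $\Lambda\subset G$ be a lattice,
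that is, a discrete subgroup of finite covolume.
The dimension of an Anosov subgroup of $G$ is bounded in terms of $G$,
and one can ask whether the largest value is attained inside $\Lambda$.
In this paper, we study this question for $G=\OG(2,n)$, and answer it for all odd $n\ge 3$.
The answer depends on the cusps of $\Lambda$.
It can be regarded as a form of Godement's compactness criterion
for subgroups of infinite covolume.

\subsection{Anosov subgroups of $\OG(2,n)$}\label{subsec:Anosov}
Let $V$ be a real vector space with a symmetric bilinear form $\intf{\ ,\ }$
of signature $(2,n)$, where $n\ge 3$.
We choose an orthogonal decomposition $V=V_+\oplus V_-$
into a positive-definite and a negative-definite subspace.
Changing the sign of the form on $V_-$, we obtain a Euclidean norm on $V$.
The singular values of $g\in\OG(V)$ with respect to this norm are
\[
e^{\mu_1(g)}\ \ge\ e^{\mu_2(g)}\ \ge\ 1=\dots=1\ \ge\ e^{-\mu_2(g)}\ \ge\ e^{-\mu_1(g)}.
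\]

\begin{definition}\label{def:Anosov}
Let $\Gamma\subset\OG(V)$ be a finitely generated subgroup with a word length $|\cdot|$.
We say that $\Gamma$ is \emph{$P_1$-Anosov} if there exist constants $c,c'>0$ such that
\[
\mu_1(g)-\mu_2(g)\ge c\,|g|-c'\quad\text{for all } g\in\Gamma .
\]
We say that $\Gamma$ is \emph{$P_2$-Anosov} if $\mu_2(g)$ satisfies an inequality of the same form,
and that $\Gamma$ is \emph{Anosov} if it is $P_1$-Anosov or $P_2$-Anosov.
\end{definition}

These notions do not depend on the choices made.
They were introduced by Labourie~\cite{Labourie} and Guichard--Wienhard~\cite{GW},
and the equivalent form above is due to~\cite{KLP, BPS}.
We denote by $\vcd\Gamma$ the virtual cohomological dimension of $\Gamma$.
Every Anosov subgroup of $\OG(V)$ satisfies $\vcd\Gamma\le n$ (see Proposition~\ref{prop:bound}).

A uniform lattice of $\OG(1,n)\subset\OG(2,n)$ is $P_1$-Anosov of dimension $n$.
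More generally, so is the holonomy group of a quasi-Fuchsian anti-de Sitter spacetime of dimension $n+1$
(Barbot--M\'erigot~\cite{BarbotMerigot}, Danciger--Gu\'eritaud--Kassel~\cite{DGK}).
Lee--Marquis~\cite{LeeMarquis} and Monclair--Schlenker--Tholozan~\cite{MST}
constructed such holonomy groups that are not isomorphic to lattices of $\OG(1,n)$.

Much is known about the existence of such subgroups of small dimension in lattices of higher rank.
Surface groups were found in many uniform lattices by Kahn--Labourie--Mozes~\cite{KLM},
and in many non-uniform lattices by Audibert~\cite{Audibert}.
See Lee~\cite{Lee} for hyperbolic $3$-manifold groups in $\SL_4(\Z)$.
On the other hand, the upper bounds on the dimension obtained by Guichard--Wienhard~\cite{GW}
and Canary--Tsouvalas~\cite{CT} involve only the Lie group, and do not distinguish one lattice from another.

The simplest candidate in an arithmetic lattice of $\OG(2,n)$
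is the stabilizer of a rational vector of positive norm.
For a quadratic form over $\Q$ with $n\ge 4$, this stabilizer is not cocompact in $\OG(1,n)$,
because an indefinite rational quadratic form in at least five variables is isotropic (Meyer's theorem).
The problem is whether some other subgroup, for example a Zariski dense one, can take its place.
We have not seen this problem stated in the literature in this form.

\subsection{Main results}
A totally isotropic plane in $V$ is called a \emph{photon}.
A \emph{transvection} is an isometry of the form
\[
v\ \mapsto\ v+\intf{v,e}f-\intf{v,f}e,
\]
where $e,f$ is a basis of a photon.
The following theorem is the source of our results on $\OG(2,n)$.

\begin{theorem}\label{thm:transvection}
Let $\Lambda$ be a discrete subgroup of $\OG(V)$ that contains a transvection.
Then every $P_1$-Anosov subgroup $\Gamma$ of $\Lambda$ satisfies $\vcd\Gamma\le n-1$.
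\end{theorem}

\begin{theorem}\label{thm:main}
Suppose that $n\ge 5$, and let $\Lambda$ be a lattice of $\OG(V)$.
\par
{\rm (1)} If $\Lambda$ contains a $P_1$-Anosov subgroup $\Gamma$ with $\vcd\Gamma=n$, then $\Lambda$ is uniform.
\par
{\rm (2)} Suppose that $n$ is odd.
Then $\Lambda$ contains an Anosov subgroup $\Gamma$ with $\vcd\Gamma=n$
if and only if $\Lambda$ is uniform.
\end{theorem}

By a \emph{$\Z$-lattice}, we mean a free $\Z$-module of finite rank
with a nondegenerate $\Z$-valued symmetric bilinear form.
If $L$ is a $\Z$-lattice of signature $(2,n)$ with $n\ge 5$,
then $\OG(L)$ is a non-uniform lattice of $\OG(L\otimes\R)$.
Hence we obtain the following:

\begin{corollary}\label{cor:AdS}
If $n\ge 5$, then the holonomy group of a quasi-Fuchsian anti-de Sitter spacetime of dimension $n+1$
is not contained in $\OG(L)$ for any $\Z$-lattice $L$ of signature $(2,n)$. \qed
\end{corollary}

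The group $\OG(2,3)$ is locally isomorphic to $\Sp_4(\R)$.
In this case, exactly one commensurability class of lattices is exceptional.

\begin{theorem}\label{thm:Sp4}
{\rm (1)} The maximum of $\vcd\Gamma$ over the Anosov subgroups $\Gamma$ of $\Sp_4(\Z)$ is $2$.
In particular, no Anosov representation of the fundamental group of a closed hyperbolic $3$-manifold
takes values in $\Sp_4(\Z)$.
\par
{\rm (2)} Let $\Lambda$ be a lattice of $\Sp_4(\R)$ that is not commensurable with a conjugate of $\Sp_4(\Z)$.
Then $\Lambda$ contains the fundamental group of a closed hyperbolic $3$-manifold as an Anosov subgroup.
\end{theorem}

\begin{remark}
For even $n$, our results are not a complete classification.
We do not treat the $P_2$-Anosov subgroups,
the lattices of $\OG(2,4)$ without transvections,
or the existence of subgroups of dimension $n$ in an arbitrary uniform lattice.
Theorem~\ref{thm:Sp4}\,(1) says nothing about embeddings that are not Anosov.
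\end{remark}

\subsection{Sphere packings}\label{subsec:packings}
We follow the terminology of Kontorovich--Nakamura~\cite{KN} and Kapovich--Kontorovich~\cite{KK}.
A \emph{packing} of $S^d=\R^d\cup\{\infty\}=\partial\HH^{d+1}$, where $d\ge 2$,
is an infinite family of round balls with disjoint interiors and dense union.
It is \emph{integral} if the reciprocal of the radius of each ball is an integer.
It is \emph{superintegral} if the same holds for all images of its spheres
under the group generated by the reflections in its spheres.
A packing is \emph{Kleinian} if the complement of its open balls is the limit set of a geometrically finite group $H$,
which is called a \emph{symmetry group}.
The \emph{supergroup} is the group generated by $H$ and the reflections in the spheres.

\begin{theorem}[Kapovich--Kontorovich~\cite{KK}]\label{thm:KK}
Let $H$ be a symmetry group of a Kleinian packing of $S^d$.
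\par
{\rm (1)} The supergroup is a lattice of $\operatorname{Isom}(\HH^{d+1})$.
\par
{\rm (2)} If the packing is integral, then, up to conjugation,
$H$ is contained in $\OG(L)$ for a $\Z$-lattice $L$ of signature $(1,d+1)$.
\par
{\rm (3)} If the packing is superintegral, then the supergroup is a non-uniform arithmetic lattice.
\end{theorem}

Part~(3) answers a question of~\cite{KN}, which asks whether such packings can come from uniform lattices.
There exist integral packings that are not superintegral~\cite{KN}.
Their supergroups need not be arithmetic, and then Godement's criterion does not apply.
We remove the assumption of superintegrality for $d\ge 3$.

\begin{theorem}\label{thm:packing}
Suppose that $d\ge 3$.
Then every symmetry group of an integral Kleinian packing of $S^d$ contains a parabolic element.
In particular, the supergroup is non-uniform.
\end{theorem}

For $d\ge 4$, this can be deduced quickly from Theorem~\ref{thm:KK}\,(2) and Meyer's theorem.
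The substantial case is $d=3$,
because every non-compact arithmetic hyperbolic $4$-manifold contains infinitely many
immersed closed totally geodesic hypersurfaces (Chu--Reid~\cite[Theorem 4.2]{CR}).
We do not settle the case $d=2$. See Remark~\ref{rem:circles}.

\subsection{Plan of the paper}
In Section~\ref{sec:transvections}, we find transvections in non-uniform lattices,
and cocompact subgroups of $\OG(1,n)$ in the lattices where Theorems~\ref{thm:main} and~\ref{thm:Sp4} require them.
In Section~\ref{sec:boundary}, we recall the boundary maps of Anosov groups
and derive bounds on the dimension.
In Section~\ref{sec:proof}, we show that a limit set of the largest dimension meets every photon,
whereas discreteness forces it to avoid the photon of a transvection.
This yields Theorems~\ref{thm:transvection}, \ref{thm:main} and~\ref{thm:Sp4}.
In Section~\ref{sec:packings}, we prove Theorem~\ref{thm:packing} by a descent on isotropic vectors.

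\section{Photons and transvections}\label{sec:transvections}
\subsection{Projection from a photon}
We identify $\wedge^2V$ with the Lie algebra $\so(V)$ by
\[
(a\wedge b)(v)=\intf{v,a}b-\intf{v,b}a .
\]
Then we have $g(a\wedge b)g^{-1}=ga\wedge gb$ for $g\in\OG(V)$.
If $e,f$ is a basis of a photon $\Pi$, then $(e\wedge f)^2=0$,
and the associated transvection is $1+e\wedge f=\exp(e\wedge f)$.
The space $\Pi^\perp/\Pi$ is negative-definite of dimension $n-2\ge 1$.

A set of isotropic lines in $V$ is said to be \emph{transverse}
if no two distinct lines in it are orthogonal.

\begin{lemma}\label{lem:projection}
Let $\Pi$ be a photon, and let $Z$ be a transverse set of isotropic lines,
none of which is contained in $\Pi$.
Then the linear projection
\[
Z\ \longrightarrow\ \PP(V/\Pi)\cong\PP^{n-1}(\R)
\]
is injective and is not surjective.
\end{lemma}

\begin{proof}
Suppose that two lines in $Z$ have the same image.
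We can choose their generators $v$ and $v'$ so that $v'=v+p$ with $p\in\Pi$.
Then $0=\intf{v',v'}=2\intf{v,p}$, and hence $\intf{v,v'}=0$.
Therefore the two lines coincide.
Since $\Pi^\perp/\Pi$ is definite, every isotropic vector of $\Pi^\perp$ belongs to $\Pi$.
Hence the image of $Z$ is disjoint from the non-empty set $\PP(\Pi^\perp/\Pi)$.
\end{proof}

\subsection{Lattices of $\OG(V)$}
The Lie algebra $\so(V)$ is absolutely simple of real rank $2$.
We use the following consequences of Margulis' arithmeticity theorem, Godement's criterion,
and the classification of forms of type $B$.
See~\cite{Margulis} and~\cite[Chapters 5 and 18]{Morris}.

\begin{theorem}\label{thm:arith}
Let $\Lambda$ be a lattice of $\OG(V)$.
\par
{\rm (1)} If $\Lambda$ is non-uniform, then $\so(V)$ has a $\Q$-form $\mathfrak g_\Q$
such that $\mathfrak g_\Q$ has a proper parabolic subalgebra, and such that,
for each nilpotent $N\in\mathfrak g_\Q$, we have $\exp(mN)\in\Lambda$ for some integer $m>0$.
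\par
{\rm (2)} If $n$ is odd, then there exist a totally real field $F\subset\R$
and a quadratic space $V_F$ over $F$ with $V_F\otimes_F\R=V$
that is definite at the other real places of $F$,
such that $\Lambda$ is commensurable with the group of integral points of $\OG(V_F)$.
\par
Moreover, for any quadratic space over $F$ of dimension at least $3$ that is definite at the other real places,
the group of integral isometries is cocompact if and only if the space is anisotropic over $F$. \qed
\end{theorem}

\begin{proposition}\label{prop:hastransvection}
If $n\ge 5$, then every non-uniform lattice $\Lambda$ of $\OG(V)$ contains a transvection.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:arith}\,(1), it is enough to find in $\mathfrak g_\Q$
an element $e\wedge f$ such that $e,f$ is a basis of a photon.
Let $\mathfrak p\subset\so(V)$ be a proper parabolic subalgebra defined over $\Q$.
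Its nilpotent radical $\mathfrak n$ is also defined over $\Q$.
The algebra $\mathfrak p$ is the stabilizer of a photon $\Pi$,
of a flag $\ell\subset\Pi$, or of an isotropic line $\ell$.

In the first case, we have $\mathfrak n=\Pi\wedge\Pi^\perp$ and $[\mathfrak n,\mathfrak n]=\wedge^2\Pi$.
In the second case, we have $\mathfrak n=\ell\wedge\ell^\perp+\Pi\wedge\Pi^\perp$
and $[\mathfrak n,[\mathfrak n,\mathfrak n]]=\wedge^2\Pi$.
In both cases, the line $\wedge^2\Pi$ is defined over $\Q$, and we are done.

In the third case, we write $\ell=\R e$ and $\ell^\perp=\ell\oplus W$,
where $W$ has signature $(1,n-1)$.
Then $\mathfrak n=e\wedge W\cong W$ is abelian,
and $[\mathfrak p,\mathfrak p]$ acts on it through the standard representation of $\so(W)$.
Hence the $[\mathfrak p,\mathfrak p]$-invariant symmetric bilinear forms on $\mathfrak n$
are the multiples of the form of $W$.
The invariance is a system of linear equations with rational coefficients.
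Therefore a non-zero multiple of the form of $W$ is rational on $\mathfrak n\cap\mathfrak g_\Q$.
This form is indefinite in $n\ge 5$ variables.
By Meyer's theorem, there exists a non-zero $e\wedge f\in\mathfrak n\cap\mathfrak g_\Q$
with $f\in W$ isotropic.
\end{proof}

\begin{proposition}\label{prop:Fuchsian}
Let $n$ be odd, and let $\Lambda$, $F$ and $V_F$ be as in Theorem~\ref{thm:arith}\,{\rm (2)}.
Suppose that $F\ne\Q$, or that $F=\Q$, $n=3$ and $V_F$ has Witt index $1$.
Then $\Lambda$ contains a $P_1$-Anosov subgroup
that is the fundamental group of a closed hyperbolic $n$-manifold.
\end{proposition}

\begin{proof}
First we find $a\in V_F$ such that $\intf{a,a}>0$ and $a^\perp$ is anisotropic over $F$.
If $F\ne\Q$, any $a$ with $\intf{a,a}>0$ will do,
because $V_F$ is definite at another real place.

In the second case, we have $V_\Q=U\oplus A$,
where $U$ is a hyperbolic plane and $A$ is anisotropic of signature $(1,2)$.
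By the Hasse--Minkowski theorem, $A$ is anisotropic over $\Q_p$ for some prime $p$.
Then $A$ does not represent $-\det A$ over $\Q_p$,
since the orthogonal complement of a vector of this norm would be a hyperbolic plane.
We choose a rational number $c>0$ in $(-\det A)\,\Q_p^{\times2}$, and $a\in U$ with $\intf{a,a}=c$.
Then $a^\perp\cong\intf{-c}\oplus A$ is anisotropic over $\Q_p$, and hence over $\Q$.

By the last assertion of Theorem~\ref{thm:arith},
the stabilizer of $a$ in $\Lambda$ is a uniform lattice of $\OG(a^\perp\otimes\R)\cong\OG(1,n)$.
Let $\Gamma$ be a torsion-free subgroup of finite index in its intersection with the identity component.
We may assume that $a\in V_+$.
Then, for $g\in\Gamma$, we have $\mu_2(g)=0$,
and $\mu_1(g)$ is the distance by which $g$ moves a base point of $\HH^n$.
Hence $\Gamma$ is $P_1$-Anosov by the \v Svarc--Milnor lemma.
\end{proof}

\section{Boundary maps and dimension}\label{sec:boundary}
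\subsection{Boundary maps}
An Anosov group is finitely generated and linear, and hence is virtually torsion free.
Since the groups with $\vcd\Gamma\le1$ satisfy all the bounds that we are going to prove,
we assume from now on that $\Gamma$ is not virtually cyclic.
We need the following facts.
See Kapovich--Leeb--Porti~\cite{KLP}, Bochi--Potrie--Sambarino~\cite{BPS},
and Gu\'eritaud--Guichard--Kassel--Wienhard~\cite{GGKW}.

\begin{theorem}\label{thm:boundarymaps}
An Anosov subgroup $\Gamma\subset\OG(V)$ is word hyperbolic.
\par
{\rm (1)} If $\Gamma$ is $P_1$-Anosov, then there exists a continuous equivariant map $\xi$
from the Gromov boundary $\partial\Gamma$ to the space of isotropic lines such that
$\xi(x)$ and $\xi(y)$ are not orthogonal for $x\ne y$.
If $(g_k)$ is a geodesic ray in the Cayley graph converging to $x$,
then every accumulation point of $g_k/\|g_k\|$ in $\operatorname{End}(V)$ has image $\xi(x)$.
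\par
{\rm (2)} If $\Gamma$ is $P_2$-Anosov, then there exists a continuous map $\eta$
from $\partial\Gamma$ to the space of photons such that $\eta(x)\cap\eta(y)=0$ for $x\ne y$. \qed
\end{theorem}

\subsection{Bounds on the dimension}
By Bestvina--Mess~\cite[Corollary 1.4]{BestvinaMess},
a virtually torsion-free word hyperbolic group satisfies
\begin{equation}\label{eq:BM}
\vcd\Gamma=\dim\partial\Gamma+1 .
\end{equation}
The use of this formula together with an embedding of the boundary into a manifold
is taken from Canary--Tsouvalas~\cite{CT}.

\begin{lemma}\label{lem:onto}
Let $\Gamma$ be an Anosov group, and let $\iota\colon\partial\Gamma\to Y$ be an injective continuous map
to a connected manifold of dimension $n-1$.
Then $\vcd\Gamma\le n$.
If $\vcd\Gamma=n$, then $\iota$ is surjective.
\end{lemma}

\begin{proof}
Since $\partial\Gamma$ is compact, $\iota$ is an embedding, and the inequality follows from~\eqref{eq:BM}.
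Suppose that $\dim\partial\Gamma=n-1$.
By~\cite[Theorem IV.3]{HW}, the image of $\iota$ contains a non-empty open subset of $Y$.
Hence the set of points of $\partial\Gamma$ that have an open neighborhood homeomorphic to $\R^{n-1}$
is non-empty, open and $\Gamma$-invariant.
Since $\Gamma$ acts minimally on $\partial\Gamma$, this set is all of $\partial\Gamma$.
By the invariance of domain, the image of $\iota$ is open.
It is also closed, and hence is equal to $Y$.
\end{proof}

\begin{proposition}\label{prop:bound}
Every Anosov subgroup $\Gamma\subset\OG(V)$ satisfies $\vcd\Gamma\le n$.
If $\Gamma$ is $P_2$-Anosov and $n$ is odd, then $\vcd\Gamma\le n-1$.
\end{proposition}

\begin{proof}
Suppose that $\Gamma$ is $P_1$-Anosov.
We choose $x\in\partial\Gamma$ and a photon $\Pi\supset\xi(x)$.
No line $\xi(y)$ with $y\ne x$ is contained in $\Pi$.
By Lemma~\ref{lem:projection}, every compact subset of $\partial\Gamma\setminus\{x\}$
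embeds into $\PP^{n-1}(\R)$.
The sum theorem for dimension~\cite[Theorem III.2]{HW} gives $\dim\partial\Gamma\le n-1$.

Suppose that $\Gamma$ is $P_2$-Anosov, and let $p_1,p_2$ be an orthonormal basis of $V_+$.
A photon is the graph of a linear map $V_+\to V_-$.
Hence $\eta(x)$ has a unique basis of the form
\[
p_1+u_1(x),\quad p_2+u_2(x),
\]
where $u_1(x),u_2(x)$ are orthonormal vectors of the Euclidean space $V_-\cong\R^n$
that depend continuously on $x$.
Since distinct photons $\eta(x)$ and $\eta(y)$ have no non-zero vector in common,
the map $u_1\colon\partial\Gamma\to S^{n-1}$ is injective.
By Lemma~\ref{lem:onto}, we have $\vcd\Gamma\le n$.
If equality holds, then $u_1$ is a homeomorphism,
and $u_2\circ u_1^{-1}$ is a continuous unit tangent vector field on $S^{n-1}$.
This is impossible when $n$ is odd.
\end{proof}

\begin{proposition}\label{prop:meets}
Let $\Gamma\subset\OG(V)$ be $P_1$-Anosov with $\vcd\Gamma=n$.
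Then every photon contains $\xi(x)$ for some $x\in\partial\Gamma$.
\end{proposition}

\begin{proof}
Suppose that a photon $\Pi$ contains no $\xi(x)$.
By Lemma~\ref{lem:projection}, the composite of $\xi$ and the projection to $\PP(V/\Pi)$
is an injective continuous map that is not surjective.
This contradicts Lemma~\ref{lem:onto}.
\end{proof}

\section{Proof of Theorems~\ref{thm:transvection}, \ref{thm:main} and~\ref{thm:Sp4}}\label{sec:proof}
\subsection{Proof of Theorem~\ref{thm:transvection}}
In a Kleinian group, a conical limit point is never fixed by a parabolic element.
The next proposition is a version of the classical argument for this fact.
The point is that it is enough for \emph{one} line of the photon to be a limit point.

\begin{proposition}\label{prop:contraction}
Let $\Gamma\subset\OG(V)$ be $P_1$-Anosov, and let $x\in\partial\Gamma$.
Then there exists a sequence $(g_k)$ in $\Gamma$ such that
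\[
g_k^{-1}(e\wedge f)\,g_k\ \longrightarrow\ 0
\qquad\text{for all } e\in\xi(x) \text{ and } f\in\xi(x)^\perp .
\]
\end{proposition}

\begin{proof}
We choose $y\in\partial\Gamma\setminus\{x\}$
and a geodesic line $(g_k)_{k\in\Z}$ in the Cayley graph from $y$ to $x$.
The points $g_k^{-1}x$ and $g_k^{-1}y$ are the ends of a geodesic line through the identity.
Hence, along a subsequence with $k\to+\infty$, they converge to two distinct points of $\partial\Gamma$.
By Witt's theorem, the manifold of pairs of non-orthogonal isotropic lines
is a homogeneous space of $\OG(V)$.
Therefore there exists a convergent sequence $(h_k)$ in $\OG(V)$ such that
\[
h_k\,\xi(x)=g_k^{-1}\xi(x),\qquad h_k\,\xi(y)=g_k^{-1}\xi(y).
\]
Then $a_k:=g_kh_k$ preserves each summand of
\begin{equation}\label{eq:decomp}
V=\xi(x)\oplus W\oplus\xi(y),\qquad\text{where } W:=(\xi(x)\oplus\xi(y))^\perp .
\end{equation}
Let $\lambda_k$ be the scalar by which $a_k$ acts on $\xi(x)$,
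and let $m_k\in\OG(W)$ be the restriction of $a_k$ to $W$.

Since $(h_k)$ converges in $\OG(V)$, Theorem~\ref{thm:boundarymaps}\,(1) implies that
every accumulation point of $a_k/\|a_k\|$ has image $\xi(x)$.
Such an accumulation point preserves each summand of~\eqref{eq:decomp}.
Hence it vanishes on $W$ and does not vanish on $\xi(x)$.
It follows that $\|m_k\|/|\lambda_k|\to0$.
The map $m_k^{-1}$ is the adjoint of $m_k$ with respect to the nondegenerate form on $W$,
so that $\|m_k^{-1}\|/\|m_k\|$ is bounded.
Thus we obtain
\begin{equation}\label{eq:ratio}
\|m_k^{-1}\|/|\lambda_k|\ \longrightarrow\ 0 .
\end{equation}

Let $e\in\xi(x)$ and $f\in\xi(x)^\perp=\xi(x)\oplus W$, and let $w$ be the $W$-component of $f$.
Then $e\wedge f=e\wedge w$.
By~\eqref{eq:ratio}, we have
\[
a_k^{-1}(e\wedge f)\,a_k=\lambda_k^{-1}\,e\wedge m_k^{-1}w\ \longrightarrow\ 0 .
\]
Since $g_k^{-1}=h_ka_k^{-1}$ and $(h_k)$ converges, the assertion follows.
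\end{proof}

Now let $u\in\Lambda$ be a transvection with photon $\Pi$,
and suppose that $\Gamma\subset\Lambda$ is $P_1$-Anosov with $\vcd\Gamma\ge n$.
By Propositions~\ref{prop:bound} and~\ref{prop:meets}, we have $\xi(x)\subset\Pi$ for some $x\in\partial\Gamma$.
Since $\wedge^2\Pi$ is one-dimensional, we can write $u=1+e\wedge f$
with $e\in\xi(x)$ and $f\in\Pi\subset\xi(x)^\perp$.
By Proposition~\ref{prop:contraction},
the non-trivial elements $g_k^{-1}ug_k$ of $\Lambda$ converge to the identity.
This contradicts the discreteness of $\Lambda$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
Assertion~(1) follows from Proposition~\ref{prop:hastransvection} and Theorem~\ref{thm:transvection}.

Let $n$ be odd.
By Proposition~\ref{prop:bound}, an Anosov subgroup of dimension $n$ is $P_1$-Anosov.
Hence the `only if' part of~(2) follows from~(1).
Conversely, suppose that $\Lambda$ is uniform, and let $F$ and $V_F$ be as in Theorem~\ref{thm:arith}\,(2).
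Then $V_F$ is anisotropic, and hence $F\ne\Q$ by Meyer's theorem.
Proposition~\ref{prop:Fuchsian} gives the required subgroup. \qed

\subsection{Proof of Theorem~\ref{thm:Sp4}}
Let $V\subset\wedge^2\R^4$ be the kernel of the symplectic form.
The exterior product, with a suitable sign, makes $V$ a quadratic space of signature $(2,3)$.
The natural homomorphism $\tau\colon\Sp_4(\R)\to\OG(V)$ has kernel $\{\pm1\}$,
and its image is the identity component.
If $g\in\Sp_4(\R)$ has the singular values $\sigma_1\ge\sigma_2\ge\sigma_3\ge\sigma_4$, then
\[
\mu_1(\tau g)-\mu_2(\tau g)=\log(\sigma_2/\sigma_3),\qquad \mu_2(\tau g)=\log(\sigma_1/\sigma_2).
\]
Hence a subgroup of $\Sp_4(\R)$ is Anosov if and only if its image under $\tau$ is Anosov.
The group $\tau(\Sp_4(\Z))$ is commensurable with the group of integral points of $\OG(V_0)$,
where $V_0:=V\cap\wedge^2\Q^4$ has Witt index $2$.

(1) Since $V_0$ contains a photon defined over $\Q$,
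the group $\tau(\Sp_4(\Z))$ contains a transvection.
By Theorem~\ref{thm:transvection} and Proposition~\ref{prop:bound},
its Anosov subgroups have dimension at most $2$.
On the other hand, $V_0$ is similar to $\intf{1,1,-1,-1,-1}$,
which contains the anisotropic ternary space $\intf{3,-1,-1}$.
The integral orthogonal group of the latter is cocompact in $\OG(1,2)$.
As in the proof of Proposition~\ref{prop:Fuchsian},
a subgroup of finite index in it is a $P_1$-Anosov surface group contained in $\tau(\Sp_4(\Z))$.

(2) Let $F$ and $V_F$ be attached to $\tau(\Lambda)$ by Theorem~\ref{thm:arith}\,(2).
If $F=\Q$, then the Witt index of $V_F$ is $1$ or $2$ by Meyer's theorem.
Any two rational quadratic spaces of dimension $5$ and Witt index $2$ are similar.
Hence, if the Witt index is $2$, then $\Lambda$ is commensurable with a conjugate of $\Sp_4(\Z)$.
In all other cases, Proposition~\ref{prop:Fuchsian} gives a subgroup $\Gamma\subset\tau(\Lambda)$.
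A torsion-free subgroup of finite index in $\Lambda\cap\tau^{-1}(\Gamma)$ has the required property. \qed

\section{Sphere packings}\label{sec:packings}
\subsection{Chambers with disjoint walls}
In this section, $L$ is a $\Z$-lattice of signature $(1,n)$.
Let $\PPP$ be one of the two connected components of $\{x\in L\otimes\R\mid\intf{x,x}>0\}$,
let $\overline{\PPP}$ be its closure,
and let $\OG^+(L)$ be the stabilizer of $\PPP$ in $\OG(L)$.
We put
\[
\HH^n:=\{x\in\PPP\mid\intf{x,x}=1\},\qquad
\III:=\{f\in L\cap\overline{\PPP}\mid f\ne0,\ \intf{f,f}=0\}.
\]
Recall that two non-zero vectors of $\overline{\PPP}$ have positive product
unless they are isotropic and proportional.

\begin{definition}
A subset $\BBB\subset L\otimes\R$ is called a \emph{packing set} if the following hold.
\par
(i) We have $\intf{b,b}=-1$ for $b\in\BBB$, and $\intf{b,b'}\ge1$ for distinct $b,b'\in\BBB$.
\par
(ii) There exists a point $x\in\PPP$ such that $\intf{x,b}>0$ for all $b\in\BBB$.
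\par\noindent
For a packing set $\BBB$, we put
\[
N(\BBB):=\{x\in\overline{\PPP}\mid\intf{x,b}\ge0\ \text{for all } b\in\BBB\},
\qquad C(\BBB):=N(\BBB)\cap\HH^n .
\]
The hyperplane $b^\perp\cap\HH^n$ is called the \emph{wall} of $b\in\BBB$.
\end{definition}

For distinct $b,b'\in\BBB$, condition~(i) gives $\intf{b+b',b+b'}\ge0$.
By~(ii), we obtain
\begin{equation}\label{eq:bb}
b+b'\in\overline{\PPP}\setminus\{0\}.
\end{equation}
Hence the half-spaces $\{x\in\HH^n\mid\intf{x,b}\le0\}$ are pairwise disjoint,
and every wall is contained in $C(\BBB)$.
Conversely, the unit normal vectors of the half-spaces spanned by the balls of a packing of $S^{n-1}$
form a packing set.

\subsection{Isotropic vectors on the two sides of a wall}
The following proposition is an application of the strong approximation theorem of Eichler and Kneser.
For a quadratic space $E$, we denote by $\OG'(E)$
the group of isometries of determinant $1$ and trivial spinor norm.
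We use two results from O'Meara~\cite[91:6 and 104:4]{OMeara}.
\par
(a) If $E$ is nondegenerate of dimension at least $3$ over $\Q_p$,
then the spinor norm $\mathrm{SO}(E)\to\Q_p^\times/\Q_p^{\times2}$ is surjective.
\par
(b) Let $M$ be an indefinite $\Z$-lattice of rank at least $3$,
let $T$ be a finite set of primes, and let $\sigma_p\in\OG'(M\otimes\Q_p)$ be given for $p\in T$.
Then there exists an element $\sigma\in\OG'(M\otimes\Q)$ that is as close as we like to $\sigma_p$ for each $p\in T$,
and that preserves $M\otimes\Z_p$ for each $p\notin T$.

\begin{proposition}\label{prop:twosides}
Suppose that $n\ge4$.
Let $v\in L$ satisfy $\intf{v,v}<0$, and let $f\in\III$.
Then there exists a vector $f'\in\III$ such that $\intf{f',v}=-\intf{f,v}$.
\end{proposition}

\begin{proof}
We may assume that $\intf{f,v}\ne0$.
We put $M:=L\cap v^\perp$, which has signature $(1,n-1)$, and write
\[
f=m+cv,\qquad m\in M\otimes\Q,\quad c\in\Q^\times .
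\]
Then $\intf{m,f}=\intf{m,m}=-c^2\intf{v,v}>0$, and hence $m\in\PPP$.
Let $A$ be the orthogonal complement of $m$ in $M\otimes\Q$.
It is negative-definite of dimension $n-1\ge3$.
We choose a non-zero $a\in A$, and denote by $s_m$ and $s_a$ the reflections in $m$ and $a$.

Let $T$ be the finite set of primes $p$ such that $m\notin M\otimes\Z_p$.
For $p\in T$, we choose by~(a) an element $\rho_p\in\mathrm{SO}(A\otimes\Q_p)$
with the same spinor norm as $s_ms_a$, and let it act trivially on $m$.
Then $\sigma_p:=s_ms_a\rho_p$ belongs to $\OG'(M\otimes\Q_p)$ and maps $m$ to $-m$.
By~(b), there exists $\sigma\in\OG'(M\otimes\Q)$ such that
$\sigma m+m\in M\otimes\Z_p$ for all $p$.
Therefore $\sigma m+m\in M$.

We write $\sigma$ as a product of reflections.
Since the determinant and the spinor norm of $\sigma$ are trivial,
the number of reflections in vectors of positive norm is even.
Hence $\sigma m\in\PPP$.
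We put
\[
f':=\sigma m-cv=(\sigma m+m)-f\ \in\ L .
\]
Then $\intf{f',f'}=\intf{f,f}=0$ and $\intf{f',v}=-\intf{f,v}$.
Since $\intf{f',\sigma m}=\intf{m,m}>0$, we have $f'\in\III$.
\end{proof}

\begin{proposition}\label{prop:cusp}
Suppose that $n\ge4$, and let $\BBB$ be a packing set.
Suppose that there exists a constant $\kappa$ such that each $b\in\BBB$
is a real multiple of a vector $v\in L$ with $|\intf{v,v}|\le\kappa$.
Then $N(\BBB)$ contains a vector of $\III$.
\end{proposition}

\begin{proof}
Suppose otherwise.
Then, for every $f\in\III$, there exists $b\in\BBB$ with $\intf{f,b}<0$.
By Meyer's theorem, $\III$ is non-empty.
All the numbers $\intf{f,b}$ belong to the closed discrete set $\bigcup_{1\le k\le\kappa}k^{-1/2}\Z$.
Hence the minimum
\[
t:=\min\{-\intf{f,b}\mid f\in\III,\ b\in\BBB,\ \intf{f,b}<0\}
\]
exists.
We choose $f$ and $b$ that attain it.
By Proposition~\ref{prop:twosides}, there exists $f'\in\III$ with $\intf{f',b}=t$.
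We choose $b'\in\BBB$ with $\intf{f',b'}<0$.
Then $b'\ne b$, and the minimality of $t$ gives $\intf{f',b'}\le-t$.
Thus $\intf{f',b+b'}\le0$.
By~\eqref{eq:bb}, the vector $b+b'$ is isotropic and proportional to $f'$.
Hence $\intf{b,b'}=1$ and $\intf{b+b',b}=0$, which implies $\intf{f',b}=0$.
This contradicts $t>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:packing}}
We first prove the following statement, in which no integrality of the packing is assumed.

\begin{theorem}\label{thm:nocompact}
Suppose that $n\ge4$.
Let $H$ be a subgroup of $\OG^+(L)$ that preserves a packing set $\BBB$.
Then $C(\BBB)/H$ is not compact.
\end{theorem}

\begin{proof}
Suppose that $C(\BBB)=H\cdot Q$ for a compact set $Q$.
If the wall of $b$ meets $Q$, then the half-space $\intf{x,b}\le0$ contains
a ball of radius $1$ within distance $2$ from $Q$.
These balls are pairwise disjoint.
Hence only finitely many walls meet $Q$.
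It follows that $H$ has finitely many orbits on $\BBB$,
and that the stabilizer $H_b$ of $b\in\BBB$ acts cocompactly on the wall of $b$.

Let $w\in b^\perp$ be fixed by $H_b$.
Then the linear function $\intf{x,w}$ is bounded on the wall of $b$, and hence $w=0$.
Therefore the subspace of $L\otimes\R$ fixed by $H_b$ is $\R b$.
Since this subspace is defined over $\Q$, the vector $b$ is a real multiple of a vector of $L$.
As the number of orbits is finite, $\BBB$ satisfies the assumption of Proposition~\ref{prop:cusp}.
Let $f\in\III\cap N(\BBB)$.

Since $L$ is discrete and $Q$ is compact, there exists $\varepsilon>0$ such that
$\intf{x,f'}\ge\varepsilon$ for all $x\in Q$ and all $f'\in\III$.
Since $H$ preserves $\III$, the same inequality holds for all $x\in C(\BBB)$.
On the other hand, for $x\in C(\BBB)$ and $s\ge0$, the point
\[
x_s:=\frac{x+sf}{\sqrt{1+2s\intf{x,f}}}
\]
belongs to $C(\BBB)$, and $\intf{x_s,f}\to0$ as $s\to\infty$.
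This is a contradiction.
\end{proof}

Let $H$ be a symmetry group of an integral Kleinian packing of $S^d$ with $d\ge3$, and put $n:=d+1$.
By Theorem~\ref{thm:KK}\,(2), we may assume that $H\subset\OG^+(L)$.
The open balls of the packing are the connected components of the domain of discontinuity of $H$.
Hence $H$ preserves the corresponding packing set $\BBB$.

The convex hull of the limit set is contained in $C(\BBB)$ and contains every wall.
A geodesic ray starting in $C(\BBB)$ either meets a wall or ends in the limit set.
Therefore the convex hull is equal to $C(\BBB)$.
By Theorem~\ref{thm:nocompact}, the group $H$ is not convex cocompact.
Since $H$ is geometrically finite, it contains a parabolic element~\cite{Bowditch}.
A uniform lattice has no parabolic elements,
and hence the supergroup is non-uniform. \qed

\begin{remark}\label{rem:circles}
Theorem~\ref{thm:nocompact} is false for $n=2$,
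as is shown by any finitely generated non-elementary subgroup of $\SL_2(\Z)$ without parabolic elements.
For $n=3$, the space $A$ in the proof of Proposition~\ref{prop:twosides} is binary,
and the spinor norm on $\mathrm{SO}(A\otimes\Q_p)$ need not be surjective.
We do not know whether Theorem~\ref{thm:nocompact} holds for isotropic $\Z$-lattices of signature $(1,3)$,
nor whether Theorem~\ref{thm:packing} holds for circle packings.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Audibert}
J.~Audibert,
Zariski-dense surface groups in non-uniform lattices of split real Lie groups,
arXiv:2206.01123.

\bibitem{BarbotMerigot}
T.~Barbot and Q.~M\'erigot,
Anosov AdS representations are quasi-Fuchsian,
\emph{Groups Geom. Dyn.} 6 (2012), 441--483.

\bibitem{BestvinaMess}
M.~Bestvina and G.~Mess,
The boundary of negatively curved groups,
\emph{J. Amer. Math. Soc.} 4 (1991), 469--481.

\bibitem{BPS}
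J.~Bochi, R.~Potrie and A.~Sambarino,
Anosov representations and dominated splittings,
\emph{J. Eur. Math. Soc.} 21 (2019), 3343--3414.

\bibitem{Bowditch}
B.~H.~Bowditch,
Geometrical finiteness for hyperbolic groups,
\emph{J. Funct. Anal.} 113 (1993), 245--317.

\bibitem{CT}
R.~Canary and K.~Tsouvalas,
Topological restrictions on Anosov representations,
\emph{J. Topol.} 13 (2020), 1497--1520.

\bibitem{CR}
M.~Chu and A.~W.~Reid,
Embedding closed hyperbolic $3$-manifolds in small volume hyperbolic $4$-manifolds,
arXiv:2005.11256.

\bibitem{DGK}
J.~Danciger, F.~Gu\'eritaud and F.~Kassel,
Convex cocompactness in pseudo-Riemannian hyperbolic spaces,
\emph{Geom. Dedicata} 192 (2018), 87--126.

\bibitem{GGKW}
F.~Gu\'eritaud, O.~Guichard, F.~Kassel and A.~Wienhard,
Anosov representations and proper actions,
\emph{Geom. Topol.} 21 (2017), 485--584.

\bibitem{GW}
O.~Guichard and A.~Wienhard,
Anosov representations: domains of discontinuity and applications,
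\emph{Invent. Math.} 190 (2012), 357--438.

\bibitem{HW}
W.~Hurewicz and H.~Wallman,
\emph{Dimension theory},
Princeton University Press, 1941.

\bibitem{KLM}
J.~Kahn, F.~Labourie and S.~Mozes,
Surface groups in uniform lattices of some semi-simple groups,
\emph{Acta Math.} 232 (2024), 79--220.

\bibitem{KK}
M.~Kapovich and A.~Kontorovich,
On superintegral Kleinian sphere packings, bugs, and arithmetic groups,
\emph{J. Reine Angew. Math.} 798 (2023), 105--142.

\bibitem{KLP}
M.~Kapovich, B.~Leeb and J.~Porti,
A Morse lemma for quasigeodesics in symmetric spaces and Euclidean buildings,
\emph{Geom. Topol.} 22 (2018), 3827--3923.

\bibitem{KN}
A.~Kontorovich and K.~Nakamura,
Geometry and arithmetic of crystallographic sphere packings,
\emph{Proc. Natl. Acad. Sci. USA} 116 (2019), 436--441.

\bibitem{Labourie}
F.~Labourie,
Anosov flows, surface groups and curves in projective space,
\emph{Invent. Math.} 165 (2006), 51--114.

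\bibitem{Lee}
D.~H.~Lee,
Zariski dense hyperbolic $3$-manifold groups in $\SL(4,\Z)$,
arXiv:2611.09051.

\bibitem{LeeMarquis}
G.-S.~Lee and L.~Marquis,
Anti-de Sitter strictly GHC-regular groups which are not lattices,
\emph{Trans. Amer. Math. Soc.} 372 (2019), 153--186.

\bibitem{Margulis}
G.~A.~Margulis,
\emph{Discrete subgroups of semisimple Lie groups},
Springer, 1991.

\bibitem{MST}
D.~Monclair, J.-M.~Schlenker and N.~Tholozan,
Gromov--Thurston manifolds and anti-de Sitter geometry,
arXiv:2310.12003.

\bibitem{Morris}
D.~Witte Morris,
\emph{Introduction to arithmetic groups},
Deductive Press, 2015.

\bibitem{OMeara}
O.~T.~O'Meara,
\emph{Introduction to quadratic forms},
Springer, 1963.

\end{thebibliography}

\end{document}
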